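\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\Te}{T_{\emptyset}}
\newcommand{\Se}{S_{\emptyset}}
\DeclareMathOperator{\polylog}{polylog}

\title{Range Clustering Reduces to Range Emptiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $k$-median, $k$-means and $k$-center range-clustering queries on a
set $P\subseteq\{0,\ldots,U-1\}^d$ for fixed $d$. We show that the query time
need not depend on $k$ if $(1+\eps)k$ centers are allowed. For every family of
ranges, a clustering of $P\cap Q$ of cost at most $1+\eps$ times the optimal
$k$-clustering cost can be obtained in implicit form from $\polylog U$
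range-emptiness queries. This gives near-linear size and polylogarithmic query
time for rectangles in every fixed dimension, and for halfplanes and disks in
the plane. Without extra centers, approximating the cost is as hard as set
disjointness for rectangles in $\mathbb{R}^3$, and as hard as exact range
counting for every family of ranges.
\end{abstract}

\section{Introduction}
In range searching, a point set $P$ is stored so that questions about its part
inside a query range $Q$ can be answered quickly. The weakest such question is
\emph{range emptiness}: does $Q$ contain any point of $P$? At the other end are
\emph{range-analysis queries}, which ask for the solution of an optimization
problem on $P\cap Q$. One would like to answer them without looking at most of
the points in the range.

Clustering is a natural example. A \emph{range-clustering query} specifies a
range $Q$, an integer $k$ and a value $\eps>0$, and asks for a near-optimal
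$k$-median, $k$-means or $k$-center clustering of $P\cap Q$. The published
solutions extract a coreset of $P\cap Q$ and run an offline algorithm on it. A
coreset has at least $k$ points, so these solutions are slow when $k$ is large.
This is a real loss if one wants only the cost of the clustering, or the
centers that serve a few given points.

In this paper, we determine when the dependence on $k$ can be removed. If an
$\eps$-fraction of additional centers is tolerated, then range clustering is as
easy as range emptiness, up to polylogarithmic factors. If it is not, then range
clustering is polynomially harder for some basic families of ranges, under a
standard conjecture.

\subsection{Previous Work}
Nekrich and Smid~\cite{NS} stored coresets in a range tree, with $k$ and $\eps$
fixed during preprocessing. Abrahamsen et al.~\cite{Abr} made both parameters
part of the query for the $k$-center problem. Oh and Ahn~\cite{OA} did the same
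for $k$-median and $k$-means. For axis-parallel rectangles, their query time is
\[O\bigl(k^5\log^9 n+k\log^d n/\eps+T_{\rm ss}(k\log n/\eps^d)\bigr),\]
where $T_{\rm ss}$ is the running time of an offline $(1+\eps)$-approximation.
Their bound for $k$-center is
$O(k\log^{d-1}n+k\log n/\eps^{d-1}+T_{\rm ss}(k/\eps^d))$.

For $k$-median and $k$-means, $T_{\rm ss}$ is now nearly linear in fixed
dimension~\cite{CFS,CKSS}. For $k$-center it cannot be polynomial unless
P\,=\,NP, since a ratio below $1.82$ is NP-hard in the plane~\cite{FG};
see~\cite{Blank} for fine-grained lower bounds. We know of no published data
structure for these three problems with query time sublinear in $k$.

Our techniques are closest to those used for facility location in sublinear
models. Mettu and Plaxton~\cite{MP} assigned a radius to each point, and
B\u{a}doiu et al.~\cite{BCIS} showed that the sum of the radii approximates the
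facility location cost. Czumaj et al.~\cite{CLMS} obtained a streaming
$(1+\eps)$-approximation of that cost in the plane. They split the instance into
small subproblems and sample them, and we follow this general plan. Emptiness
queries have been used for approximate range counting by Aronov and
Har-Peled~\cite{AH}; see Rahul~\cite{Rahul} for approximate colored counting.

\subsection{Our Results}
Let $P\subseteq\{0,\ldots,U-1\}^d$ have $n$ points, and consider an arbitrary
family of ranges. Suppose that it has a range-emptiness structure of size
$\Se(n)$ and query time $\Te(n)$. We prove the following.

\begin{itemize}
\item There is a randomized data structure of size $O(\Se(n)\log^3U)$ that
answers a $k$-median or $k$-means query $(Q,k,\eps)$ in
\[O(\Te(n)\log^9U)\]
time, for every $k$. The answer describes at most $(1+\eps)k$ centers, and it
gives an upper bound on their cost that is at most $1+\eps$ times the optimal
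cost with $k$ centers. The center of any given point can then be found in
$O(\Te(n)\log^3U)$ time.

\item The same structure answers $k$-center queries, with the same guarantee, in
\[O(\Te(n)\log^3U)\]
time. It supports insertions and deletions whenever the emptiness structure does.

\item For rectangles in $\mathbb{R}^3$, approximating the cost with exactly $k$
centers within any polynomial factor is as hard as set disjointness. Under the
strong set disjointness conjecture, near-linear size then forces query time
$n^{1/2-o(1)}$. The query time remains polynomial if $k+k^{1/2-\beta}$ centers
are allowed, for any fixed $\beta>0$.
\end{itemize}

The reduction is optimal up to polylogarithmic factors, since a clustering of
$P\cap Q$ shows whether $P\cap Q$ is empty. It uses nothing about the shape of
the ranges, which may even be conditions on other attributes of the points.

Unlike the structures of~\cite{Abr,OA}, ours is Monte Carlo and needs integer
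coordinates. The constants in our query times depend on $\eps$, and they are
doubly exponential in $1/\eps^2$ for $k$-median and $k$-means.

\medskip
The main tool is a decomposition of a clustering instance into \emph{local
problems} of constant size, which interact only through the total number of
centers. Each local problem is determined by approximate point counts in a few
grid cells. It can therefore be reconstructed at query time, although the set
$P\cap Q$ was unknown during preprocessing. The number of nonempty local problems
is $k\polylog U$, and a random subset of the points reveals where they are. A
polylogarithmic sample of them suffices to decide how the centers are shared
among all of them.

\section{Preliminaries}
Throughout, $d$ is a constant, $U=2^L$, and $0<\eps\le1$. Note that
$n\le U^d$. We write $X=P\cap Q$. An event holds \emph{with high probability} if
it fails with probability at most $U^{-c}$, where $c$ is an arbitrary constant
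fixed in advance. We assume that $\Se(n)/n$ and $\Te(n)$ are nondecreasing and at
least $1$.

\subsection{Clusterings}
For a finite set $C\subset\mathbb{R}^d$, let $\Phi(X,C)=\sum_{x\in X}d(x,C)^z$,
where $z=1$ for $k$-median and $z=2$ for $k$-means. For $k$-center, let
$\Phi(X,C)=\max_{x\in X}d(x,C)$. We write $\opt_k$ for the minimum of
$\Phi(X,C)$ over all $C$ with $|C|\le k$.

An \emph{answer} to a query $(Q,k,\eps)$ consists of a number $V$ and a short
description. Together with the data structure, the description determines a set
$C$ and an assignment of the points of $X$ to $C$. We require that
\[|C|\le(1+\eps)k\qquad\text{and}\qquad
\text{cost of the assignment}\ \le\ V\ \le\ (1+\eps)\opt_k.\]
In particular,
$\opt_{\lfloor(1+\eps)k\rfloor}\le V\le(1+\eps)\opt_k$.

\subsection{Cells}
For $i\in\mathbb{Z}$, the \emph{cells} of side $2^i$ are the cubes
$2^i(a+[0,1)^d)$ with $a\in\mathbb{Z}^d$. The \emph{block} of a cell consists of
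the $3^d$ cells of the same side that touch it, including itself. Let
$D=6\lceil\sqrt d\,\rceil$. If $x$ lies in a cell of side $s$, then the block of
this cell contains all points within distance $s$ of $x$, and all of its points
are within distance $Ds/3$ of $x$.

\subsection{Estimates from Smallest Keys}
We use the standard estimator based on the smallest random
keys~\cite{Cohen,BJKST}.

\begin{lemma}\label{lem:keys}
Let the elements of a finite set $Y$ have independent uniform keys in $[0,1)$,
and let $\psi\colon Y\to[0,1]$ be independent of the keys. Let $0<\gamma<1$. From
the $m$ elements with smallest keys, we can estimate both $|Y|$ and
$\sum_{y\in Y}\psi(y)$ with additive error $\gamma|Y|$. The failure probability
is $O(e^{-\Omega(\gamma^2m)})$.
\end{lemma}
\begin{proof}
If $|Y|<m$, we see all of $Y$. Otherwise, let $\tau$ be the $m$th smallest key.
Apply Chernoff bounds to the number of keys below $m/((1\pm\gamma/3)|Y|)$. They
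show that $m/\tau$ lies in $(1\pm\gamma/3)|Y|$. The $m$ elements form a uniformly
random $m$-subset of $Y$. By Hoeffding's inequality, their mean value of $\psi$
is within $\gamma/3$ of the mean over $Y$. We multiply this mean by $m/\tau$.
\end{proof}

\section{Data Structure for Range-Clustering Queries}\label{sec:ds}
We give an independent uniform key in $[0,1)$ to every point of $P$, and to every
cell of side $1,2,\ldots,U$ that contains a point of $P$. It suffices to store
$O(L)$ bits of each key. For a \emph{rate} $\pi\in\{1,1/2,\ldots,U^{-d}\}$, let
$P_\pi$ be the set of points with key less than $\pi$. We say that a cell is
\emph{hit} at rate $\pi$ if it contains a point of $P_\pi\cap Q$.

\begin{lemma}\label{lem:ds}
There is a data structure of size $O(L^3\Se(n))$ that supports each of the
following operations in $O(mL\,\Te(n))$ time, for any range $Q$ and any
$m\ge1$.
\begin{enumerate}
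\item[(a)] Given a cell, report the $m$ points of $X$ in it with smallest keys.
\item[(b)] Given a side length and a rate, report the $m$ hit cells of this side
with smallest keys.
\end{enumerate}
If fewer than $m$ objects exist, all of them are reported.
\end{lemma}
\begin{proof}
Let $Y\subseteq P$ be a set whose points carry labels of $O(L)$ bits. Store the
labels in a binary trie. At each node, build an emptiness structure on the points
whose labels lie below it. This takes $O(L\,\Se(|Y|))$ space. With $O(L)$
emptiness queries, we can find the smallest label that exceeds a given value and
occurs in $Y\cap Q$. Repeating this lists the distinct labels in $Y\cap Q$ in
increasing order.

For (a), we build this structure on the points of each cell, labeled by their own
keys. For (b), we build it for each side length and each rate $\pi$ on $P_\pi$,
labeling each point by the key of its cell. There are $O(L)$ side lengths and
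$O(L)$ rates, which gives the size bound.

Other side lengths need no storage. A cell of side less than $1$ contains at most
one point, and we identify a nonempty one with the unit cell of that point.
Likewise, the only nonempty cell of a side greater than $U$ is identified with
$[0,U)^d$.
\end{proof}

Each point belongs to $O(L^3)$ emptiness structures. Hence an insertion or
deletion costs $O(L^3)$ updates of these structures, if they are dynamic. In that
case we assume that the updates and queries are independent of the keys.

\subparagraph{Approximate counts.}
Let $\gamma=\eps/10$. For a cell $c$, let $\tilde n(c)$ be the estimate of
$|X\cap c|$ given by Lemma~\ref{lem:keys} and operation (a), with
$m=\Theta(L/\gamma^2)$. It can be computed in $O(L^2\Te(n))$ time. It is a fixed
number once $Q$, $\eps$ and the keys of the points are fixed. By a union bound,
with high probability
\begin{equation}\label{eq:count}
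(1-\gamma)|X\cap c|\le\tilde n(c)\le(1+\gamma)|X\cap c|
\quad\text{for all cells }c.
\end{equation}
We assume \eqref{eq:count} from now on.

Every query begins by estimating $|X|$. If the estimate is at most $(1+\gamma)k$,
then $|X|\le(1+\eps)k$, and we answer with $C=X$ and $V=0$. Otherwise $|X|>k$.
Then two distinct integer points share a center in every solution, so
$1/2\le\opt_k\le U^{O(1)}$. The next two sections deal with this case.

\section{$k$-Median and $k$-Means Range-Clustering Queries}\label{sec:median}

\subsection{General Strategy}
Let $b=\lceil c_0/\eps^2\rceil$, where $c_0$ is a large constant depending only on
$d$. A \emph{trial} consists of a power of two $f$ and two offsets
$\alpha,\beta\in\{0,\ldots,b-1\}$. We call $f$ \emph{correct} if
\[8\,\opt_k/(\eps k)\le f<16\,\opt_k/(\eps k).\]
There are $O(L)$ candidates for the correct $f$, and we run all $O(L)$ trials.

Each trial defines a collection of local problems. Any choice of solutions to
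them gives a clustering of $X$ (Lemma~\ref{lem:sound}). In some trial, one such
choice is nearly optimal (Lemma~\ref{lem:complete}). We then show how to sample
the local problems (Lemma~\ref{lem:sample}) and how to find a good choice from
the sample (Lemma~\ref{lem:choose}).

\subsection{The Scale of a Point}
Fix $f$. A cell of side $s$ is \emph{dense} if $s^z\sum\tilde n(c)\ge f$, where
the sum is over the cells $c$ of its block. The parent of a dense cell is dense,
because its block is larger and $2(1-\gamma)\ge1+\gamma$. A nonempty cell is
dense if $s^z\ge2f$, and no cell is dense if $s^z<f/(2n)$.

The \emph{scale} $\rho(x)$ of $x\in X$ is the side of the smallest dense cell
containing $x$. It is a grid version of the radius of Mettu and
Plaxton~\cite{MP}. The cell of side $\rho(x)$ containing $x$ is dense, and the one
of side $\rho(x)/2$ is not. By \eqref{eq:count},
\begin{align}
|\{y\in X: d(x,y)\le D\rho(x)/3\}|&\ \ge\ \tfrac34 f/\rho(x)^z,\label{eq:many}\\
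|\{y\in X: d(x,y)\le\rho(x)/2\}|&\ \le\ 6f/\rho(x)^z.\label{eq:few}
\end{align}

\begin{lemma}\label{lem:scale}
Let $C$ be any nonempty finite set of centers.
\begin{enumerate}
\item[(a)] $\sum_{x\in X}\rho(x)^z\le64\,\Phi(X,C)+6f|C|$.
\item[(b)] There is a set $C'\supseteq C$ with $|C'|\le|C|+\Phi(X,C)/f$ such
that $d(x,C')\le D\rho(x)$ for all $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The points with $\rho(x)\le8\,d(x,C)$ contribute at most $64\,\Phi(X,C)$.
Group the other points by their nearest center. In one group, let $x$ have the
largest scale. All points of the group lie within distance $\rho(x)/4$ of $x$. By
\eqref{eq:few}, the group contributes at most $6f$.

(b) Start with $C'=C$. While some $x$ has $d(x,C')>D\rho(x)$, add $x$ to $C'$. For
each point counted in \eqref{eq:many}, the distance to $C'$ drops from more than
$2D\rho(x)/3$ to at most $D\rho(x)/3$. Since $D/3\ge2$, its cost drops by at
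least $2\rho(x)^z$. Each addition therefore saves at least $f$.
\end{proof}

\subsection{Local Problems}
We apply the shifting technique of Hochbaum and Maass~\cite{HM} both to the
scales and to the space. For each integer $j$, \emph{band} $j$ has the parameters
\[s=2^{\alpha+jb}\qquad\text{and}\qquad t=2^bs.\]
A point $x$ belongs to this band if $s<\rho(x)\le t$. Only the $O(L)$ bands with
$t^z\ge f/(2n)$ and $s^z<2f$ can contain points, and we ignore the others.

Within a band, cells of side $s$ are \emph{pixels} and cells of side $t$ are
\emph{tiles}. The \emph{windows} are the cubes of the grid of side $bt$,
translated by $\beta t(1,\ldots,1)$. A pixel containing a point of $X$ is
\begin{itemize}
\item an \emph{anchor} if it is dense, and
\item a \emph{client} if it is not dense but its tile is dense.
\end{itemize}
The clients contain exactly the points of this band, and the anchors contain
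exactly the points of lower bands. An anchor will act as a free center, because
a true center lies very close to it.

Consider a window $W$. Its \emph{sites} are the midpoints of pixels that lie
within distance $3Dt$ of $W$. For a set $Y$ of sites and a client $c\subset W$,
let $d_c(Y)$ be the distance from the midpoint of $c$ to the nearest site that
belongs to $Y$ or is the midpoint of an anchor. The set $Y$ is \emph{feasible} if
$d_c(Y)\le3Dt$ for every client $c\subset W$. Its \emph{price} is
\[p_W(Y)=\sum_{\text{clients }c\subset W}\tilde n(c)\,\bigl(d_c(Y)+7Ds\bigr)^z.\]
The midpoints of the clients form a feasible set. A client is not dense, so
$\tilde n(c)s^z<f$. Hence there is a constant $M=2^{O(b)}$ such that every
feasible $Y$ satisfies
\[|Y|\le M\qquad\text{and}\qquad p_W(Y)\le Mf.\]
The local problem of $W$ depends on a constant number of values $\tilde n(c)$. We
can thus list all its feasible sets and their prices in $O(L^2\Te(n))$ time.

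A \emph{selection} chooses a feasible set $Y_W$ for every window of every band,
with $Y_W=\emptyset$ if $W$ has no client. Its \emph{size} is $\sum_W|Y_W|$ and
its \emph{price} is $\sum_Wp_W(Y_W)$.

\begin{lemma}\label{lem:sound}
A selection of price $p$ determines an assignment of $X$ to $C=\bigcup_WY_W$ of
cost at most $p/(1-\gamma)$.
\end{lemma}
\begin{proof}
Let $x$ lie in a client $c$ of a window $W$, and consider the site that realizes
$d_c=d_c(Y_W)$. If this site is in $Y_W$, we assign $x$ to it. Otherwise it is the
midpoint of an anchor. Let $y$ be the point of $X$ with smallest key in this
anchor. Then $y$ is in a lower band, and we assign $x$ to the center of $y$.

We show by induction on the band that $x$ is within distance $d_c+7Ds$ of its
center. Note that $d_c+7Ds\le6Dt$, as $t\ge4s$. In the first case, the distance is
at most $d_c+\sqrt d\,s$. In the second case, the tiles of the band of $y$ have
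side at most $s$, so $y$ is within distance $6Ds$ of its center. The distance of
$x$ is then at most $d_c+\sqrt d\,s+6Ds\le d_c+7Ds$. Summing over all points and
using \eqref{eq:count} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:complete}
If $f$ is correct, then for some offsets $\alpha,\beta$ there is a selection of
size at most $(1+\eps/4)k$ and price at most $(1+\eps/10)^2\opt_k$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:scale} to an optimal solution. We obtain a set $C'$ with
\[|C'|\le(1+\eps/8)k,\qquad\Phi(X,C')\le\opt_k,\qquad d(x,C')\le D\rho(x)
\ \text{ for all }x,\]
and we have $\sum_x\rho(x)^z\le160\,\opt_k/\eps$. Let each point be served by a
nearest center of $C'$. Give each used center to the lowest band that contains a
point served by it. For a window $W$, take the centers that were given to its
band and serve a point in a client of $W$. Let $Y_W$ consist of the midpoints of
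their pixels.

Let $x$ lie in a client $c\subset W$. If the center of $x$ was given to the band
of $W$, then $Y_W$ contains the midpoint of its pixel. Otherwise this center
serves a point $y$ of a lower band. It is then within distance $D\rho(y)\le Ds$ of
$y$, and the pixel of $y$ is an anchor. In both cases
\[d_c(Y_W)\le d(x,C')+Ds+\sqrt d\,s\le d(x,C')+2Ds\le3Dt.\]
In particular, the midpoints used here are sites of $W$, and $Y_W$ is feasible.

Write $s(x)$ for the pixel side of the band of $x$. Since $s(x)<\rho(x)$ and
$d(x,C')\le D\rho(x)$, the price of the selection is at most
\[(1+\gamma)\sum_{x}\bigl(d(x,C')+9Ds(x)\bigr)^z
\le(1+\gamma)\Bigl(\opt_k+99D^2\sum_x\frac{s(x)}{\rho(x)}\,\rho(x)^z\Bigr).\]

Now choose $\alpha$ and $\beta$ independently and uniformly. The scales do not
depend on the offsets, and $s(x)/\rho(x)$ is uniform on $\{2^{-1},\ldots,2^{-b}\}$.
So the last sum has expectation at most $160\,\opt_k/(\eps b)$.

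A center is used in one band only, and only by windows within distance $Dt$ of
it. There are at most $2^d$ such windows. There is more than one only if the
center is within distance $Dt$ of a hyperplane bounding a window. For each
$\alpha$, this has probability at most $d(2D+1)/b$ over $\beta$. The expected
number of repeated uses is therefore $O(k/b)$.

By Markov's inequality, for some offsets both quantities are at most three times
these bounds. The lemma follows if $c_0$ is large enough.
\end{proof}

\subsection{Sampling the Local Problems}
There may be far more than $k$ windows that contain a point of $X$, so sampling
among these would miss the windows with clients. We sample hit tiles instead. Let
$\eta=\eps^2/640$.

\begin{lemma}\label{lem:sample}
Fix a trial and a family of $U^{O(1)}$ selections that do not depend on the keys
of the cells. Suppose that, given the local problem of a window $W$, the set $Y_W$
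of any of these selections can be found in constant time. In $O(L^8\Te(n))$ time,
we can either reject the trial or compute a sample, such that the following holds
with high probability.
\begin{enumerate}
\item[(a)] If $f$ is correct, the trial is not rejected.
\item[(b)] If the trial is not rejected, the size and the price of any selection
in the family can be estimated in $O(L^6)$ time, with additive errors $\eta k$ and
$\eta fk$, respectively.
\item[(c)] If the trial is not rejected, there are $O(kL^2)$ windows with clients,
and we can list their local problems in $O(kL^4\Te(n))$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider one band. Let $\pi$ be the smallest power of two that is at least
$\min\{1,c_1Lt^z/f\}$, where $c_1$ is a large constant. Since $t^z\ge f/(2n)$, this
is one of the stored rates. Let $H$ be the set of tiles hit at rate $\pi$.

A block of tiles with at least $\frac34f/t^z$ points of $X$ contains no point of
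$P_\pi\cap Q$ with probability at most $e^{-3c_1L/4}$. There are at most $3^dn$
such blocks. By a union bound and \eqref{eq:count}, the block of every dense tile
contains a tile of $H$.

Suppose that $f$ is correct, so that $f\ge\opt_k/k$, and fix an optimal solution.
The points within distance $t$ of its centers lie in at most $3^dk$ tiles. There
are at most $\opt_k/t^z$ other points, and the expected number of them in $P_\pi$
is at most $2c_1Lk$. By a Chernoff bound, $|H|\le c_2Lk$ for a constant $c_2$. We
estimate $|H|$ within a factor of $2$ by Lemmas~\ref{lem:keys} and~\ref{lem:ds}(b),
and reject the trial if the estimate exceeds $2c_2Lk$ in some band. This proves
(a). In a trial that is not rejected, $|H|\le4c_2Lk$ in every band.

A window with a client contains a dense tile, so some tile of $H$ lies in the
window or touches it. The lexicographically first such tile \emph{represents} the
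window. A tile represents at most $2^d$ windows. We can find them and their local
problems in $O(L^2\Te(n))$ time, because operation (a) of Lemma~\ref{lem:ds} tells
whether a given tile is hit. Listing all of $H$ in every band proves (c).

For a selection and a tile $h\in H$, let $\psi(h)$ be the sum of $|Y_W|$, or of
$p_W(Y_W)/f$, over the windows represented by $h$. Then $0\le\psi\le2^dM$, and
neither $H$ nor $\psi$ depends on the keys of the cells. Take the $m=\Theta(L^5)$
tiles of $H$ with smallest keys, and apply Lemma~\ref{lem:keys} to $\psi/(2^dM)$
with accuracy $\Theta(1/L^2)$. With suitable constants, the errors of the $O(L)$
bands add up to at most $\eta k$. The failure probability is small enough for a
union bound over the family. This proves (b). We evaluate $O(L^6)$ tiles in
total, which gives the running time.
\end{proof}

\subsection{Distributing the Centers}
It remains to choose a selection. We use a Lagrangian penalty for each center, as
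Jain and Vazirani did~\cite{JV}. Since the problem is separable, we can raise the
penalty in one window at a time.

\begin{lemma}\label{lem:choose}
In $O(L^8\Te(n))$ time, we can either reject a trial or find a selection and a
number $\hat p$, such that the following holds with high probability. The
selection has size at most $(1+\eps)k$ and price at most $\hat p$. Moreover,
suppose that $f$ is correct and that some selection has size
$m^*\le(1+\eps/4)k$ and price $p^*$. Then the trial is not rejected, and
$\hat p\le p^*+4\eta fk$.
\end{lemma}
\begin{proof}
If $k<16M/\eps$, we list all local problems by Lemma~\ref{lem:sample}(c). Dynamic
programming over the windows gives a cheapest selection of size at most
$(1+\eps)k$. We return it with its price, or reject if there is none. So assume
that $M\le\eps k/16$.

Let $\lambda_i=\eta f(1+\eta)^i$ for $i=0,\ldots,I$, where $I$ is the first index
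with $\lambda_I>Mf$. Let $Y_W^i$ be a feasible set that minimizes
$p_W(Y)+\lambda_i|Y|$, with ties broken by a fixed rule. Order the $U^{O(1)}$
windows that meet $[0,U)^d$ by band and then by position. Start from the selection
$(Y_W^0)_W$. Replace $Y_W^0$ by $Y_W^1$ in one window after another, then $Y_W^1$
by $Y_W^2$, and so on. This defines a sequence of $U^{O(1)}$ selections, each
described by an index $i$ and one window. Consecutive selections differ in size by
at most $M$. We apply Lemma~\ref{lem:sample} to this family.

Call a selection \emph{small} if its estimated size is at most $(1+3\eps/4)k$. Its
true size is then at most $(1+\eps)k$. If the last selection is not small, we
reject. If the first selection is small, we return it. Otherwise, we use $O(L)$
steps of bisection to find a small selection whose predecessor is not small, and
we return it. Bisection needs no monotonicity here, as it only maintains an
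interval whose two ends are of different kinds. Let $\hat p$ be the estimated
price plus $\eta fk$. Then $\hat p$ is at least the true price $p$, and at most
$p+2\eta fk$.

Now assume that $f$ is correct, and let $(Y_W^*)_W$ have size $m^*$ and price
$p^*$. Since $\lambda_I>Mf$, the last selection has the minimum possible size. It
is therefore small, and we do not reject. If we return the first selection, then
\[p\le p^*+\lambda_0m^*\le p^*+2\eta fk.\]
Otherwise the returned selection $(Y_W)_W$ has size
\[m\ge(1+3\eps/4)k-\eta k-M\ge(1+5\eps/8)k\ge(1+\eta)m^*.\]
For some $i$, each $Y_W$ is optimal for $\lambda_i$ or for $\lambda_{i+1}$. In both
cases,
\[p_W(Y_W)+\lambda_i|Y_W|\le p_W(Y_W^*)+(1+\eta)\lambda_i|Y_W^*|.\]
Summing over the windows gives $p\le p^*+\lambda_i((1+\eta)m^*-m)\le p^*$.
\end{proof}

We run all trials, and return the selection with the smallest $\hat p$ together
with $V=\hat p/(1-\gamma)$. By Lemma~\ref{lem:sound}, its assignment has cost at
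most $V$. In the trial given by Lemma~\ref{lem:complete}, we have
$4\eta fk\le\eps\,\opt_k/10$. Hence
\[V\le\frac{(1+\eps/10)^2+\eps/10}{1-\eps/10}\,\opt_k\le(1+\eps)\opt_k.\]
To find the center of a point, we follow the proof of Lemma~\ref{lem:sound}. This
visits at most one window in each band. To list the centers, we use
Lemma~\ref{lem:sample}(c). We have proved the following.

\begin{theorem}\label{thm:median}
Let $P$ be a set of $n$ points in $\{0,\ldots,U-1\}^d$, and consider a family of
ranges with an emptiness structure of size $\Se(n)$ and query time $\Te(n)$. There
is a data structure of size $O(\Se(n)\log^3U)$ that, with high probability,
answers a $k$-median or $k$-means query $(Q,k,\eps)$ in $O(\Te(n)\log^9U)$ time.
The answer has at most $(1+\eps)k$ centers and cost at most $(1+\eps)\opt_k$.
Afterwards, the center of any point of $P\cap Q$ can be found in
$O(\Te(n)\log^3U)$ time, and all centers can be listed in $O(k\,\Te(n)\log^4U)$
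time.
\end{theorem}

\section{$k$-Center Range-Clustering Queries}
For $k$-center, all points have the same scale, so one band is enough. We use the
data structure of Section~\ref{sec:ds} with rate $1$.

\subparagraph{Local problems.}
Let $b=\lceil c_0/\eps\rceil$. A trial now consists of a radius
$r=\frac12(1+\eps/4)^j$ and an offset $\beta\in\{0,\ldots,b-1\}$. We let
$j=0,1,\ldots$ run until $r$ exceeds $\sqrt d\,U$. The pixel side $s$ is the
largest power of two that is at most $\eps r/(8\sqrt d)$. The tile side $t$ is the
smallest power of two that is at least $r$. Windows are defined as before.

For a window $W$, let $Y_W$ be a smallest set of pixel midpoints such that the
midpoint of every nonempty pixel of $W$ is within distance $r+\sqrt d\,s$ of
$Y_W$. Only constantly many candidates are relevant, and we break ties by a fixed
rule. So $Y_W$ can be computed in $O(L\,\Te(n))$ time. Every point of $X\cap W$ is
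within distance $r+\frac32\sqrt d\,s\le(1+\eps/4)r$ of $Y_W$.

\begin{lemma}\label{lem:center}
If $r\ge\opt_k$, then at most $3^dk$ tiles contain a point of $X$, and
$\sum_W|Y_W|\le(1+\eps/2)k$ for some offset $\beta$.
\end{lemma}
\begin{proof}
Cover $X$ by $k$ balls of radius $r\le t$. Each ball meets at most $3^d$ tiles.
For a window $W$, take the balls that meet $W$ and move their centers to pixel
midpoints. This is a valid choice for $W$, so $|Y_W|$ is at most the number of
these balls. A ball meets at most $2^d$ windows, and for a random $\beta$ it meets
more than one with probability at most $3d/b$. Hence the expectation of
$\sum_W|Y_W|$ is at most $(1+\eps/2)k$.
\end{proof}

\subparagraph{Query algorithm.}
In each trial, we estimate the number of nonempty tiles within a factor of $2$,
and reject if the estimate exceeds $2\cdot3^dk$. Otherwise there are $O(k)$
nonempty tiles. Each nonempty window is represented by its first nonempty tile. By
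Lemmas~\ref{lem:keys} and~\ref{lem:ds}(b), the $O(L)$ nonempty tiles with smallest
keys give $\sum_W|Y_W|$ with additive error $\eps k/4$, with high probability. We
accept the trial if this estimate is at most $(1+3\eps/4)k$.

We return an accepted trial with the smallest $r$, and set $V=(1+\eps/4)r$. It has
at most $(1+\eps)k$ centers. By Lemma~\ref{lem:center}, it satisfies
$r\le(1+\eps/4)\opt_k$, and so $V\le(1+\eps)\opt_k$. There are $O(L)$ trials, and
each takes $O(L^2\Te(n))$ time.

\begin{theorem}\label{thm:center}
With high probability, the data structure of Theorem~\ref{thm:median} answers a
$k$-center query $(Q,k,\eps)$ in $O(\Te(n)\log^3U)$ time. The answer has at most
$(1+\eps)k$ centers and radius at most $(1+\eps)\opt_k$. Afterwards, the center of
any point of $P\cap Q$ can be found in $O(\Te(n)\log U)$ time, and all centers can
be listed in $O(k\,\Te(n)\log U)$ time.
\end{theorem}

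We now substitute known emptiness structures; see the survey~\cite{AE}. Those for
simplices and for halfspaces in higher dimensions are due to
Matou\v{s}ek~\cite{Mat92,Mat93}.

\begin{corollary}\label{cor:ranges}
For each of the three clustering problems, there is a data structure of size
$n\polylog U$ whose query time, for fixed $\eps$ and every $k$, is
\begin{itemize}
\item $\polylog U$ for axis-parallel rectangles in $\mathbb{R}^d$, with updates in
$\polylog U$ amortized time;
\item $\polylog U$ for halfplanes and disks in $\mathbb{R}^2$, and for halfspaces
in $\mathbb{R}^3$;
\item $n^{1-1/\lfloor d/2\rfloor}\polylog U$ for halfspaces in $\mathbb{R}^d$ with
$d\ge4$;
\item $n^{1-1/d}\polylog U$ for simplices in $\mathbb{R}^d$.
\end{itemize}
\end{corollary}

\subparagraph{Remark.}
Each of these families cuts only $n^{O(1)}$ different subsets out of $P$. For a
static set $P$ and a fixed $\eps$, a union bound shows that, with high probability,
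all queries are answered correctly at the same time.

\section{Lower Bounds without Extra Centers}
Suppose that a query must return a value $V$ with $\opt_k\le V\le\kappa\,\opt_k$,
for some finite $\kappa$. Then $V=0$ if and only if $|P\cap Q|\le k$. A binary
search on $k$ therefore computes $|P\cap Q|$ exactly. For halfplanes, the best
known structures of near-linear size for exact counting have query time about
$\sqrt n$~\cite{AE}, in contrast with Corollary~\ref{cor:ranges}.

For rectangles, counting is easy, and we need a different argument. In the
\emph{set disjointness} problem, we preprocess nonempty sets $S_1,\ldots,S_m$ of
total size $N$. A query $(i,j)$ asks whether $S_i$ and $S_j$ intersect. We adapt
the construction that Kaplan et al.~\cite{KRSV} used for colored range counting.

\begin{theorem}\label{thm:lower}
Let $\kappa$ and $g$ be positive integers, and consider any of the three clustering
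problems. Suppose that a data structure of size $S(n)$ for $n$ points in
$\mathbb{R}^3$ returns, for any axis-parallel rectangle $Q$ and any $k$, a value
$V$ with
\[\opt_{k+g-1}\le V\le\kappa\,\opt_k\]
in $T(n)$ time. Then set disjointness can be solved with size $S(2gN)+O(N)$ and
query time $T(2gN)+O(1)$. The reduction uses integer coordinates of magnitude
$O(\kappa g^2N^2)$.
\end{theorem}
\begin{proof}
Replace every element by $g$ copies, and name the resulting elements by positive
integers up to $gN$. Store the new sizes $|S_i|$. Let $h=8\kappa gm$. For every $i$
and every $e\in S_i$, create the two points
\[(i,\ m+i,\ eh)\qquad\text{and}\qquad(m+i,\ i,\ eh).\]
For a query $(i,j)$, let
\[Q=[i,m+j]\times[j,m+i]\times[0,gNh]\qquad\text{and}\qquad k=|S_i|+|S_j|-g.\]
The range $Q$ contains exactly the points of the first kind for $S_i$ and the
points of the second kind for $S_j$. These are $k+g$ points. We put $z=1$ in the
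case of $k$-center.

If the sets intersect, they have at least $g$ common elements. Each of these gives
two points of $P\cap Q$ at distance at most $3m$. Let $g$ such pairs share a
center each, and give every other point its own center. This shows that
$V\le\kappa g(3m)^z$.

If the sets are disjoint, the $k+g$ points have pairwise distances at least $h$.
With $k+g-1$ centers, two of them share a center. Hence
$V\ge(h/2)^z=(4\kappa gm)^z>\kappa g(3m)^z$. So $V$ distinguishes the two cases.
\end{proof}

The \emph{strong set disjointness conjecture} of Goldstein et al.~\cite{GKLP}
states that query time $T$ requires size $\tilde\Omega(N^2/T^2)$. For randomized
data structures, we assume the conjecture for randomized structures as well.

\begin{corollary}
Assume the strong set disjointness conjecture. Consider a data structure of size
$n\polylog U$ for axis-parallel rectangles in dimension $d\ge3$, which approximates
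the $k$-median, $k$-means or $k$-center cost within a factor $n^{O(1)}$. If it uses
at most $k$ centers, its query time is at least $n^{1/2-o(1)}$. If it uses at most
$k+k^{1/2-\beta}$ centers, for a fixed $0<\beta<1/2$, its query time is at least
$n^{\beta/4-o(1)}$. Both bounds hold for $U=n^{O(1)}$.
\end{corollary}
\begin{proof}
For the first claim, apply Theorem~\ref{thm:lower} with $g=1$. For the second, take
$g=\lceil N^{1-\beta}\rceil$. Every query of the reduction has $k\le2gN$, and so
$k^{1/2-\beta}\le g-1$ for large $N$. The resulting structure for set disjointness
has size $\tilde O(N^{2-\beta})$. Its query time is thus
$\tilde\Omega(N^{\beta/2})$, while $n=O(N^2)$.
\end{proof}

\end{document}
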